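\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathcal R}
\newcommand{\hu}{\widehat u}
\newcommand{\hv}{\widehat v}
\newcommand{\ut}{\widehat u_h^{\mathrm t}}
\newcommand{\uts}{\widehat u^{\mathrm{ts}}}
\newcommand{\dg}[1]{|\!|\!|#1|\!|\!|}

\title[Polynomial stability factors]{Polynomial stability factors in a posteriori error estimates for nonlinear convection-diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Relative entropy a posteriori bounds for Runge-Kutta discontinuous Galerkin methods contain the exponential of the Lipschitz constant of a reconstruction. Once a shock layer has formed, this factor is exponentially large in the inverse viscosity. For nonlinear scalar problems in one dimension we replace it by a polynomial, keeping the same norms and residuals and assuming no smallness. We find the optimal power of the inverse viscosity, with explicit constants valid for every flux, and the optimal power of the Lipschitz constant for genuinely nonlinear fluxes. For the nonlinear wave system with partial diffusion we show that no such polynomial bound holds in general. Under a computable resolution condition, we prove a bound for this system in which only expansion, and not compression, enters the exponential.
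\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stability factor in a posteriori error bounds for Runge-Kutta discontinuous Galerkin (RKdG) approximations of
\begin{equation}\label{eq:cd}
u_t+f(u)_x=\ve(A(u)u_x)_x\quad\text{in }(0,T)\times\Omega,
\end{equation}
where $\Omega$ is $(0,1)$ or the unit torus $\T$, and the viscosity $\ve\ge0$ is small.

Our starting point is the work of Dedner, Giesselmann, Kwon and Pryer \cite{DGKP}. Building on \cite{GMP,DG}, they compare $u$ with a Lipschitz reconstruction $\hu$ of the numerical solution by the relative entropy method. For scalar problems, \cite[Theorem 5.3]{DGKP} gives, for $e=u-\hu$,
\begin{equation}\label{eq:old}
\|e\|_{L^\infty L^2}^2+2\ve\|e_x\|_{L^2L^2}^2\le16\exp(8\Lambda T)\,\R^2 .
\end{equation}
Here $\R$ collects the initial error and the residuals, and $\Lambda\ge\max|f''|\,\|\hu_x\|_\infty$. A bound of the same type holds for a nonlinear wave system with partial diffusion \cite[Theorem 8.3]{DGKP}. The later work \cite{GKK} uses multidimensional analogues of these estimates. In a shock layer $\Lambda$ is of order $1/\ve$, so \eqref{eq:old} is informative only if $\R$ is exponentially small in $1/\ve$.

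The exponential has been avoided in other settings. Kruzhkov's theory \cite{Kru} gives $L^1$ bounds for finite volume schemes that are robust in $\ve$ \cite{Ohl}, and one-sided Lipschitz conditions give bounds in negative norms \cite{Tad}. Johnson and Szepessy \cite{JS} derived $L^2$ bounds for finite element methods with artificial viscosity from the stability of a dual problem. This is the closest precedent for our use of duality. Giesselmann and Krupa \cite{GK} treat shocks of inviscid convex laws by tracking them and estimating their shifts. For the Allen-Cahn equation, polynomial dependence on the layer width follows from a spectral estimate and a smallness condition \cite{KNS}.

We keep the schemes, norms and residuals of \cite{DGKP} and prove the following.
\begin{enumerate}
\item For every scalar flux and $\ve>0$, with periodic or Dirichlet conditions,
\[
\|e\|_{L^\infty L^2}^2\le4(1+2P)\R^2,\qquad \ve\|e_x\|^2_{L^2L^2}\le6(1+2P)^2\R^2,
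\]
where $P=M^2T/\ve$ and $M$ is a computable speed (Theorem \ref{thm:visc}).
\item On $\T$, uniformly in $\ve\ge0$, the two factors can be replaced by $C(1+\Lambda T)^n$ and $C(1+\Lambda T)^{n+1}$. Here $n=10$ for every flux, and $n=1$ if $f''$ does not vanish (Theorem \ref{thm:unif}).
\item The powers in (1), and those in (2) with $n=1$, are optimal (Theorem \ref{thm:sharp}).
\item For the wave system, under a computable resolution condition, the exponent need contain only the rate at which the sound speed decreases (Theorem \ref{thm:wave}). In general the exponential cannot be replaced by a polynomial (Theorem \ref{thm:counter}).
\end{enumerate}
Two questions remain open. For fluxes with inflection points we do not know the best $n\in[1,10]$ in (2). For the wave system we do not know whether a polynomial bound holds when the nonlinearity and the compact set of states are both fixed. We do not study the efficiency of the residuals.

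Section \ref{sec:schemes} recalls the schemes and reconstructions, and Section \ref{sec:general} contains three general lemmas. Sections \ref{sec:scalar} and \ref{sec:wave} treat scalar problems and the wave system. Two longer estimates are proved in the appendices.

\section{Numerical schemes and reconstructions}\label{sec:schemes}

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $\|\cdot\|_p$ for other Lebesgue norms, and $L^pX$ for $L^p(0,T;X)$. Let $V=H^1_0(0,1)$ or $V=H^1(\T)$. The $H^{-1}$ norm is
\[
\|r\|_{-1}=\sup\{\langle r,\varphi\rangle:\varphi\in V,\ \|\varphi_x\|\le1\}.
\]
On $\T$ it is finite only if $r$ has mean zero. In that case $\|r\|_{-1}=\|\partial_x^{-1}r\|$, where $\partial_x^{-1}r$ is the primitive of mean zero.

\subsection{RKdG schemes and their reconstructions}
We use the setting of \cite[Section 2]{DGKP}. Let $\mathbb V_h^p$, $p\ge1$, be the space of piecewise polynomials of degree at most $p$. A Runge-Kutta method applied to the dG scheme $\partial_tu_h+\mathcal C_h(u_h)=\ve\mathcal D_h(u_h)$, started from the $L^2$ projection of $u_0$, gives $u_h^i\in\mathbb V_h^p$ at times $t_i$.

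The temporal reconstruction $\ut$ is the piecewise cubic Hermite interpolant with values $u_h^i$ and slopes $\ve\mathcal D_h(u_h^i)-\mathcal C_h(u_h^i)$. The space-time reconstruction $\uts(t)$ is the continuous element of $\mathbb V_h^{p+1}$ that has the same moments against $\mathbb V_h^{p-1}$ as $\ut(t)$ and whose nodal values are the intermediate states of the numerical flux. It is Lipschitz in $(t,x)$ and takes the prescribed Dirichlet data. By $\dg{\cdot}$ we denote the $L^2$-in-time dG energy seminorm, which equals $\|\partial_x\cdot\|_{L^2L^2}$ on $L^2H^1$.

\subsection{Decomposing the residual}
The function $\hu=\uts$ satisfies
\begin{equation}\label{eq:pert}
\hu_t+f(\hu)_x=\ve(A(\hu)\hu_x)_x+r_1+\ve r_2,
\end{equation}
with $r_1=\hu_t+f(\hu)_x-\ve\mathcal D_h(\ut)$ and $r_2=\mathcal D_h(\ut)-(A(\hu)\hu_x)_x$. Our stability estimates hold for any Lipschitz solution of \eqref{eq:pert} with $r_1\in L^1L^2$ and $r_2\in L^2H^{-1}$.

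\begin{remark}[Conservation]\label{rem:cons}
On $\T$ we assume that $\mathcal C_h$ and $\mathcal D_h$ have mean-zero range, as the dG convection and interior penalty operators do. Then $\uts(t)$ has the same mean as $u_0$, and $r_1$ and $r_2$ have mean zero.
\end{remark}

\section{General stability estimates}\label{sec:general}

Let $\ve>0$. For a scalar function $e\in L^2(0,T;V)\cap H^1(0,T;V')$ put
\[
\R=\|e(0)\|+\|r_1\|_{L^1L^2}+\sqrt\ve\,\|r_2\|_{L^2H^{-1}}.
\]
We repeatedly use the elementary implication, for $y,c,\rho\ge0$,
\begin{equation}\label{eq:ode}
y(t)^2\le c^2+2\int_0^t\rho y\ \text{ for all }t\quad\Longrightarrow\quad y(t)\le c+\int_0^t\rho .
\end{equation}
The first lemma is an integrated form of the Sturm-Matano principle that diffusion in one dimension creates no new level crossings \cite{Mat}.

\begin{lemma}[Monotonicity of weighted variations]\label{lem:lap}
Let $\beta$ and $D>0$ be smooth on $[0,t]\times\overline\Omega$. Let $\phi$ be a smooth solution of $\phi_s+\beta\phi_x+D\phi_{xx}=0$ with $\phi(s)\in V$. Then $\int|\phi_x|\,dx$ and $\int|\phi\phi_x|\,dx$ are nondecreasing in $s$.
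\end{lemma}

\begin{proof}
Let $G$ be smooth with $G'>0$, and put $h=G(\phi)$ and $p=h_x$. Then $h_s+\tilde\beta p+Dp_x=0$ with the bounded coefficient $\tilde\beta=\beta-DG''(\phi)\phi_x/G'(\phi)$. Moreover $h_s=0$ on $\partial\Omega$. The function $j(p)=(p^2+\eta^2)^{1/2}$ satisfies $p^2j''(p)\le\eta$, so
\[
\frac d{ds}\int j(p)=\int j''(p)\,(Dp_x^2+\tilde\beta pp_x)\ge-\eta\int\frac{\tilde\beta^2}{4D}.
\]
Letting $\eta\searrow0$ shows that $\int G'(\phi)|\phi_x|$ is nondecreasing. Take $G'=1$, and then $G'(z)=(z^2+\delta^2)^{1/2}$ with $\delta\searrow0$.
\end{proof}

The next lemma shows that an error much larger than $\R$ must have a large gradient. It plays the role of Nash's inequality in \cite{Nash}.

\begin{lemma}[A Nash-type inequality for the error]\label{lem:nash}
Let $b,\alpha$ be bounded and measurable, with $\alpha\ge1$ and $|b-b_0|\le M$ for a constant $b_0$. Suppose that
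\begin{equation}\label{eq:lin}
e_t+(be)_x=\ve(\alpha e_x)_x-r_1-\ve r_2 .
\end{equation}
Then $\|e(t)\|^3\le\R^2\big(\|e(t)\|+2MT\|e_x(t)\|\big)$ for almost every $t$.
\end{lemma}

\begin{proof}
Choose smooth $b^n,\alpha^n$ that obey the same bounds and converge to $b,\alpha$ almost everywhere. Given $\zeta\in C_c^\infty(\Omega)$, let $\phi(s)\in V$ solve
\[
\phi_s+b^n\phi_x+\ve(\alpha^n\phi_x)_x=0,\qquad\phi(t)=\zeta .
\]
Multiply by $\phi$, and use $\int\phi\phi_x=0$ and Lemma \ref{lem:lap}. This gives
\[
\|\phi(s)\|^2+2\ve\int_s^t\|\phi_x\|^2\le\|\zeta\|^2+2M\int_s^t\!\!\int|\phi\phi_x|\le\|\zeta\|^2+2MT\|\zeta\|\|\zeta_x\|=:Z^2 .
\]
Testing \eqref{eq:lin} with $\phi$, we obtain
\[
\int e(t)\zeta=\int e(0)\phi(0)-\int_0^t\langle r_1+\ve r_2,\phi\rangle+\int_0^t\!\!\int\big((b-b^n)e-\ve(\alpha-\alpha^n)e_x\big)\phi_x .
\]
The last term tends to zero, because $\phi_x$ is bounded in $L^2L^2$ independently of $n$. Hence $\int e(t)\zeta\le Z\R$. By density we may take $\zeta=e(t)$ whenever $e(t)\in V$.
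\end{proof}

\begin{lemma}[Absorption]\label{lem:abs}
Let $\kappa\ge1$. Suppose that, for almost every $t$,
\begin{equation}\label{eq:en}
\tfrac12\tfrac d{dt}\|e\|^2+\ve\|e_x\|^2\le\Pi+\|r_1\|\|e\|+\ve\|r_2\|_{-1}\|e_x\|,
\end{equation}
where $\Pi\le\frac\ve2\|e_x\|^2$ whenever $\|e\|>\kappa\R$. Then $\|e\|_{L^\infty L^2}\le(\kappa+1)\R$.
\end{lemma}

\begin{proof}
If $\|e(t)\|>\kappa\R$, let $t_0<t$ be the last earlier time at which $\|e\|\le\kappa\R$. On $(t_0,t)$ we have $\frac d{dt}\|e\|^2\le2\|r_1\|\|e\|+\ve\|r_2\|_{-1}^2$, and \eqref{eq:ode} applies.
\end{proof}

These lemmas hold on a torus of any length.

\section{Nonlinear scalar problems}\label{sec:scalar}

Let $K$ be a compact interval, $f\in C^2(K)$ and $A\in C^1(K)$, normalized so that $A\ge1$. For $\ve>0$ let $u\in L^2H^1$ be a weak solution of \eqref{eq:cd}. For $\ve=0$ let $u$ be the Kruzhkov solution. Let $\hu$ be a Lipschitz solution of \eqref{eq:pert}. We assume that both take values in $K$, and that they are periodic or have the same Dirichlet data. Put $e=u-\hu$, $L=\|\hu_x\|_\infty$, and
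\[
\Lambda=L\max_K|f''|+\ve L^2\max_K|A'|^2,\qquad
M=\tfrac12\operatorname*{osc}_Kf'+\ve L\max_K|A'|,\qquad P=\frac{M^2T}\ve .
\]
This $\Lambda$ is the constant in \eqref{eq:old}. The speed $M$ stays bounded when $L=O(1/\ve)$, and it does not involve $L$ if $A$ is constant.

\begin{theorem}[Stability estimate for the viscous problem]\label{thm:visc}
For $\ve>0$,
\[
\|e\|_{L^\infty L^2}^2\le4(1+2P)\R^2,\qquad\ve\|e_x\|_{L^2L^2}^2\le6(1+2P)^2\R^2 .
\]
\end{theorem}

\begin{proof}
The error solves \eqref{eq:lin} with $\alpha=A(u)$ and $b=\int_0^1(f'-\ve\hu_xA')(\hu+se)\,ds$. If $b_0$ is the midpoint of $f'(K)$, then $|b-b_0|\le M$. Testing with $e$ gives \eqref{eq:en} with $\Pi=M\|e\|\|e_x\|$.

If $\|e\|^2>(1+4P)\R^2$, Lemma \ref{lem:nash} gives $4P\|e\|\le2MT\|e_x\|$, and hence $\Pi\le\frac\ve2\|e_x\|^2$. By Lemma \ref{lem:abs}, $N:=\|e\|_{L^\infty L^2}\le(1+\sqrt{1+4P})\R$, which implies the first bound. Integrating \eqref{eq:en} and using Young's inequality, we find
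\[
\ve\|e_x\|^2_{L^2L^2}\le\|e(0)\|^2+2PN^2+2N\|r_1\|_{L^1L^2}+2\ve\|r_2\|_{L^2H^{-1}}^2\le2\R^2+(1+2P)N^2 .
\]
This implies the second bound.
\end{proof}

\begin{theorem}[Stability estimate uniform in the viscosity]\label{thm:unif}
Let $\Omega=\T$ and $\ve\ge0$. The bounds
\[
\|e\|_{L^\infty L^2}^2\le C(1+\Lambda T)^n\R^2,\qquad\ve\|e_x\|_{L^2L^2}^2\le C(1+\Lambda T)^{n+1}\R^2
\]
hold in each of the following cases.
\begin{itemize}
\item[(i)] The flux is arbitrary, $n=10$, and $C$ depends only on $\max_KA$.
\item[(ii)] $f''\ne0$ on $K$, $n=1$, and $C$ depends only on $\min_K|f''|$, $\max_K|f''|$, $\|A\|_{C^1(K)}$ and $|K|$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Reductions.} It suffices to treat $\ve>0$. For $\ve=0$ we apply the viscous result with $A=1$ and $r_2=-\hu_{xx}$, note that $\ve\|r_2\|^2_{L^2H^{-1}}\le\ve TL^2$, and pass to the vanishing viscosity limit.

Test the error equation with $e$, as in \cite{DGKP}. We have
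\[
\int(f(u)-f(\hu))e_x=-\int\hu_x\big(f(u)-f(\hu)-f'(\hu)e\big)
\]
and $A(u)u_x-A(\hu)\hu_x=A(u)e_x+(A(u)-A(\hu))\hu_x$. Hence \eqref{eq:en} holds with $\Pi=\Lambda\|e\|^2+\frac\ve4\|e_x\|^2$, and
\begin{equation}\label{eq:en2}
\tfrac d{dt}\|e\|^2+\ve\|e_x\|^2\le2\Lambda\|e\|^2+2\|r_1\|\|e\|+2\ve\|r_2\|_{-1}^2 .
\end{equation}
Thus the second bound follows from the first, and both hold if $L=0$.

We may also assume that $f$, $A$, $u_0$ and $\hu$, and therefore $u$, are smooth. To see this, approximate $f$ in $C^2$ and $A$ in $C^1$, and mollify $u_0$ and $\hu$. Mollification preserves $K$ and does not increase $L$. Add the change in $\hu_t+f(\hu)_x$ to $r_1$, and the change in $-(A(\hu)\hu_x)_x$ to $r_2$. These changes tend to zero in $L^1L^2$ and $L^2H^{-1}$, respectively. The exact solutions converge to $u$ in $L^2L^2$, by compactness and uniqueness of weak solutions. From now on put $\lambda=\Lambda+1/T$.

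\emph{Case (i).} Let $\ell=\sqrt{\ve/\lambda}$, and use the variables $\lambda t$, $x/\ell$ and $u/(L\ell)$. The ratio $\|e\|/\R$ is unchanged, and the final time becomes $1+\Lambda T$. In the new variables $\ve=L=1$ and $\Lambda\le1$. Lemma \ref{lem:A} then gives $\|e\|\le CT^5\R+\frac14\|e_x\|$. If $\|e\|>2CT^5\R$, it follows that $\|e\|\le\frac12\|e_x\|$, and so $\Pi\le\frac12\|e_x\|^2$. Lemma \ref{lem:abs} gives the claim.

\emph{Case (ii).} After a reflection in $x$ we may assume $f''>0$. We join $u$ to $\hu$ by a family $u^s$, as in the usual error formula for semigroups. For $-1\le s\le0$, let $u^s$ be the exact solution with datum $\hu(0)-se(0)$. For $0\le s\le T$, let $u^s$ equal $\hu$ up to time $s$ and solve \eqref{eq:cd} afterwards. All $u^s$ take values in $K$. Each $e^s=u^s-\hu$ satisfies \eqref{eq:en2} and $\|e^s(0)\|\le\|e(0)\|$. Also $e^{-1}=e$ and $e^T=0$. Put
\[
N=\sup_{s,t}\|e^s(t)\|,\qquad E^s(t)=\lambda\|e^s(t)\|^2+\ve\|e^s_x(t)\|^2 .
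\]

The derivative $z=\partial_su^s$ solves $z_t+(f'(u^s)z)_x=\ve(A(u^s)z)_{xx}$. Its datum is $z(0)=-e(0)$ if $s<0$, and $z(s)=r_1(s)+\ve r_2(s)$ if $s>0$. Let $\phi$ solve the adjoint equation with $\phi(t)=e^s(t)$. Then $\int z\phi$ is constant in time, so Lemma \ref{lem:B} yields
\[
\big|\partial_s\|e^s(t)\|^2\big|\le C\sqrt{E^s(t)}\,m(s),\qquad
m(s)=\begin{cases}\sqrt T\|e(0)\|,&s<0,\\ \sqrt T\|r_1(s)\|+\sqrt\ve\|r_2(s)\|_{-1},&s>0.\end{cases}
\]
Note that $\int m\,ds\le\sqrt T\R$.

Let $I\subset[0,T]$ be an interval of length $1/\lambda$. By \eqref{eq:en2}, $\int_IE^s\,dt\le C(N+\R)^2$. Integrating the last estimate in $s$ and over $I$, we obtain, for every $s$,
\[
\lambda\int_I\|e^s\|^2\,dt\le C\sqrt{\lambda T}\,\R\,(N+\R).
\]
Finally apply Gronwall's lemma to \eqref{eq:en2} over times of length at most $1/\lambda$. For $t\le1/\lambda$ it gives $\|e^s(t)\|^2\le C\R^2$. For larger $t$ it gives $\|e^s(t)\|^2\le C\lambda\int_I\|e^s\|^2+C\R^2$ with $I=[t-1/\lambda,t]$. Hence $N^2\le C\sqrt{\lambda T}\R(N+\R)$, and therefore $N^2\le C\lambda T\R^2$.
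\end{proof}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $f(u)=u^2/2$, $A=1$, $\Omega=\T$, $K=[-2,2]$ and $T=2$. There are $c,C>0$ such that, for all small $\ve>0$, some pair $u,\hu$ satisfies $\R>0$, $P+\Lambda\le C/\ve$, and
\[
\|e\|_{L^\infty L^2}^2\ge c\ve^{-1}\R^2,\qquad\ve\|e_x\|^2_{L^2L^2}\ge c\ve^{-2}\R^2 .
\]
\end{theorem}

\begin{proof}
Let $\hu$ be the exact solution with datum $\sin2\pi x$, and put $p=\hu_x$. The operator $\partial_t+\hu\partial_x-\ve\partial_{xx}$ annihilates $\hu$ and $\hu^2/2-\ve p$, and maps $p$ to $-p^2$. The maximum principle gives $|p|\le C/\ve$ and $p\le1/t$, and also $|p|\le4\pi$ for $t\le t_0=1/(4\pi)$.

Since $\hu$ has mean zero, $|\hu(2)|\le\frac12$. The energy identity therefore gives $2\ve\int_0^2\|p\|^2\ge\frac14$, and hence $\int_{t_0}^2\|p\|^2\ge c/\ve$. The total variation does not increase, so $\|p\|_1\le4$. Nash's inequality $\|p\|^3\le C\|p\|_1^2\|p_x\|$ and Jensen's inequality now give $\int_{t_0}^2\|p_x\|^2\ge c/\ve^3$.

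The function $u(t,x)=\hu(t,x-\delta t)+\delta$ is also an exact solution, and $\R=\delta$. As $\delta\searrow0$, $e/\delta\to1-tp$ in $C^1$. Both inequalities follow for small $\delta$.
\end{proof}

\begin{corollary}[Fully discrete a posteriori error bound]
Let $\ve>0$, and evaluate $\R$, $P$ and $\Lambda$ with $\hu=\uts$ and $T=t_i$. Then
\begin{align*}
\|u(t_i)-u_h^i\|&\le2\sqrt{1+2P}\;\R+\|\uts(t_i)-u_h^i\|,\\
\sqrt\ve\,\dg{u-\ut}&\le\sqrt6\,(1+2P)\,\R+\sqrt\ve\,\dg{\uts-\ut}.
\end{align*}
On $\T$, for all $\ve\ge0$, the factors multiplying $\R$ may be replaced by $C(1+\Lambda t_i)^{n/2}$ and $C(1+\Lambda t_i)^{(n+1)/2}$, with $n$ as in Theorem \ref{thm:unif}.
\end{corollary}

\begin{proof}
Since $e\in C([0,T];L^2)$, this follows from Theorems \ref{thm:visc} and \ref{thm:unif} and the triangle inequality.
\end{proof}

\begin{remark}[Computability]
By the maximum principle, $K$ may be taken to be the smallest interval containing the values of the data and of $\uts$. Thus $P$ and $\Lambda$ are computable.
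\end{remark}

\section{Nonlinear wave system with partial diffusion}\label{sec:wave}

Let $\ve>0$, $W\in C^3$ and $\sigma=W'$. On $\T$ we consider a weak solution of
\begin{equation}\label{eq:wave}
u_t-v_x=0,\qquad v_t-\sigma(u)_x=\ve v_{xx}
\end{equation}
with $v\in L^2H^1$ that satisfies the entropy inequality for $W(u)+v^2/2$. Let $(\hu,\hv)$ be Lipschitz, with residuals $r_u$ and $r_v=r_{v,1}+\ve r_{v,2}$ in the two equations. As in \cite[Assumption 8.2]{DGKP}, we assume that $u$ and $\hu$ take values in a compact interval $\mathfrak K$ on which $W''\ge c_W>0$ and $|W'''|\le C_W$. We also assume that $e=u-\hu$ and $d=v-\hv$ have mean zero at all times, which holds for the RKdG reconstruction by Remark \ref{rem:cons}.

Write $W(u|\hu)=W(u)-W(\hu)-W'(\hu)e$, and define $\sigma(u|\hu)$ likewise. Put $a=W''(\hu)$, $L=\|\hv_x\|_\infty$, and
\[
\gamma(t)=\|(-a_t/a)_+\|_{L^\infty(\T)},\qquad\Gamma=\int_0^T\gamma\,dt .
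\]
With $G_0=\partial_x^{-1}d(0)-\ve e(0)$ and the bounded function $R=\partial_x^{-1}r_v-\ve r_u$, define
\begin{align*}
\R_w&=\Big(2\int W(u_0|\hu(0))+\|d(0)\|^2\Big)^{1/2}+\frac{\|ar_u\|_{L^1L^2}}{\sqrt{c_W}}+\|r_{v,1}\|_{L^1L^2}+\sqrt\ve\|r_{v,2}\|_{L^2H^{-1}},\\
\mathcal Q&=\exp(\Gamma/2)\Big(\|\partial_x^{-1}e(0)\|+\|\partial_x^{-1}r_u\|_{L^1L^2}+\frac{\|G_0\|+\|R\|_{L^1L^2}}{\sqrt{c_W}}\Big),\\
\mathcal B&=\R_w+\sqrt{C_WL/\ve}\;\mathcal Q,\qquad\mathcal F=\|a\|_\infty^{1/2}\mathcal Q+\ve\mathcal B/\sqrt{c_W}.
\end{align*}
Given $c_W$ and $C_W$, these quantities depend only on the data and on $(\hu,\hv)$.

\begin{theorem}[Stability estimate for the viscous problem]\label{thm:wave}
Suppose that
\begin{equation}\label{eq:cond}
C_W\max\Big\{\|G_0\|_\infty,\ \sqrt{\mathcal F^2+\mathcal F\mathcal B}+\frac{\ve}{c_W}\|R\|_\infty\Big\}<\ve c_W .
\end{equation}
Then, for all $t\le T$,
\[
y(t)^2:=c_W\|e(t)\|^2+\|d(t)\|^2+\ve\int_0^t\|d_x\|^2\le\mathcal B^2 .
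\]
\end{theorem}

The proof uses weighted antiderivatives \cite{MN} and the effective velocity. This combination was developed for the stability of travelling shocks in \cite{VY,HH}.

\begin{proof}
The relative entropy inequality in the proof of \cite[Theorem 8.3]{DGKP} states that $H=\int(W(u|\hu)+d^2/2)$ satisfies
\[
H(t)+\ve\int_0^t\|d_x\|^2\le H(0)+\int_0^t\!\!\int\big(\hv_x\sigma(u|\hu)-ar_ue-r_{v,1}d\big)-\ve\int_0^t\langle r_{v,2},d\rangle .
\]
Since $|\sigma(u|\hu)|\le C_We^2/2$, Young's inequality and \eqref{eq:ode} give
\begin{equation}\label{eq:y}
y(t)\le\R_w+\Big(C_WL\int_0^t\|e\|^2\Big)^{1/2}.
\end{equation}

To bound the integral, define
\[
Y=\partial_x^{-1}e,\qquad G(t)=G_0+\int_0^t(\sigma(u)-\sigma(\hu)-R),\qquad F=G+\ve e .
\]
The error equations give $F_x=d$ and $Y_t=F_x-\partial_x^{-1}r_u$. Therefore
\begin{align*}
\frac12\frac d{dt}\int Y^2&=-\int eG-\ve\|e\|^2-\int Y\,\partial_x^{-1}r_u,\\
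\frac12\frac d{dt}\int\frac{G^2}a&=\int eG+\int\frac Ga\big(\sigma(u|\hu)-R\big)-\frac12\int\frac{a_t}{a^2}G^2 .
\end{align*}
Suppose that $C_W\|G\|_\infty\le\ve c_W$ on $[0,t_*]$. On this interval the quantity $X^2=\int(Y^2+G^2/a)+\ve\int_0^t\|e\|^2$ satisfies
\[
(X^2)'\le\gamma X^2+2X\big(\|\partial_x^{-1}r_u\|+\|R\|/\sqrt{c_W}\big).
\]
Hence $X\le\mathcal Q$, and \eqref{eq:y} gives $y\le\mathcal B$ on $[0,t_*]$. It follows that $\|F\|\le\mathcal F$ and
\[
\|F\|_\infty^2\le\|F\|^2+\|F\|\|d\|\le\mathcal F^2+\mathcal F\mathcal B .
\]

Write $\sigma(u)-\sigma(\hu)=\bar ae$, where $\bar a\ge c_W$. For almost every $x$,
\[
G_t=\frac{\bar a}\ve\Big(F-\frac{\ve R}{\bar a}-G\Big).
\]
Thus on $[0,t_*]$ the function $|G|$ is bounded by the maximum in \eqref{eq:cond}, so that $C_W\|G\|_\infty<\ve c_W$ there. Since $G$ is continuous in time with values in $L^\infty$, we may take $t_*=T$.
\end{proof}

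\begin{corollary}[Fully discrete a posteriori error bound]
If \eqref{eq:cond} holds for $(\hu,\hv)=(\uts,\hv^{\mathrm{ts}})$ and $T=t_i$, then
\begin{multline*}
c_W\|u(t_i)-u_h^i\|^2+\|v(t_i)-v_h^i\|^2+\ve\dg{v-\hv_h^{\mathrm t}}^2\\
\le2\mathcal B^2+2\big(c_W\|\hu(t_i)-u_h^i\|^2+\|\hv(t_i)-v_h^i\|^2+\ve\dg{\hv-\hv_h^{\mathrm t}}^2\big).
\end{multline*}
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:wave} with the triangle inequality.
\end{proof}

\begin{remark}[Size of the factor]
For $\ve\le1$ we have $\mathcal B^2\le C(1+\ve^{-1}L\exp\Gamma)\R_w^2$, with $C=C(c_W,C_W,T)$. The factor in \cite{DGKP} is $\exp(2C_WLT/c_W)$. If $W'''\ne0$, then $a_t\ge0$ throughout a travelling viscous shock of any strength, so such a layer contributes nothing to $\Gamma$. If $\Gamma=O(1)$ and $L=O(1/\ve)$, the new factor is $O(\ve^{-2})$. In that case \eqref{eq:cond} holds once $\ve^{-3/2}\R_w$, $\|e(0)\|_\infty$ and $\|R\|_\infty$ are below a fixed constant. The number $\Gamma$ is meant to be computed; we prove no a priori bound for it.
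\end{remark}

We next show that the analogue of Theorem \ref{thm:unif} fails for \eqref{eq:wave}. No stability factor can be polynomial in $L$, $1/\ve$ and $|\mathfrak K|$, even for a fixed $W$ with global constants $c_W$ and $C_W$.

\begin{theorem}[Exponential amplification]\label{thm:counter}
There are $\theta\in(0,1)$ and $T,c,C>0$ with the following property. For $W(u)=u^2/2-\theta\cos u$ and all small $\ve>0$, system \eqref{eq:wave} has two smooth solutions $U,\widehat U$ on $[0,T]\times\T$, each with $|u|+|v_x|\le C\ve^{-3}$, such that
\[
\|U(T)-\widehat U(T)\|\ge\exp(c/\ve)\,\|U(0)-\widehat U(0)\|>0 .
\]
\end{theorem}

\begin{proof}
Rescale $t$ and $x$ so that the viscosity is $1$ and the period is $\ell=1/\ve$. Smooth periodic data have global smooth solutions. Indeed, after subtracting the mean of $v$, the substitution $v=F_x$, $u=F-G$ of \cite{Pego} gives the semilinear system $F_t=F_{xx}+\sigma(F-G)$, $G_t=\sigma(F-G)$, and $\sigma$ is globally Lipschitz.

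On the real line, $\bar U=(2kt,2kx)$ is an exact solution. The linearization at $\bar U$ is solved by $Z=(\zeta(kt)\cos kx,\zeta'(kt)\sin kx)$ whenever
\[
\zeta''+k\zeta'+(1+\theta\cos2\tau)\zeta=0 .
\]
For $k=0$ and small $\theta>0$, this is Mathieu's equation inside its first instability interval \cite[\S\S28.6, 28.17]{DLMF}. It thus has a simple real Floquet multiplier of modulus greater than one, and this persists for small $k>0$. Fix such $\theta$ and $k$, and a real solution with $c\exp(\nu t)\le|(\zeta,\zeta')(kt)|\le\exp(\nu t)$, where $\nu>0$.

Let $\delta_0=\exp(-\ell/20)$ and $\delta\in\{0,\delta_0\}$, and put $\bar U^\delta=\bar U+\delta Z$. Its residuals satisfy $r_u=0$ and $|r_v|\le C\delta_0^2\exp(2\nu t)$. As long as $\delta_0\exp(\nu t)\le1$, we also have $|\bar v^\delta_x|\le3k$. Fix a cutoff $0\le\chi\le1$ in $C_c^\infty(-\frac12,\frac12)$ that equals $1$ on $[-\frac14,\frac14]$. Let $U^\delta$ be the $\ell$-periodic solution with datum $\chi(x/\ell)\bar U^\delta(0,x)$ for $|x|\le\ell/2$.

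With $d=v^\delta-\bar v^\delta$, the relative entropy $\eta=W(u^\delta|\bar u^\delta)+d^2/2$ obeys
\[
\eta_t-\big[d\,(\sigma(u^\delta)-\sigma(\bar u^\delta)+d_x)\big]_x=-d_x^2+\bar v^\delta_x\,\sigma(u^\delta|\bar u^\delta)-r_vd .
\]
Multiply by $\exp(-|x|)$ and integrate over $\mathbb R$. Initially the weighted integral of $\eta$ is at most $C\exp(-\ell/5)=C\delta_0^4$. Young's inequality and Gronwall's lemma give a constant $C_1\ge\nu$, independent of $\ell$, such that
\[
\|U^\delta(t)-\bar U^\delta(t)\|_{L^2(-1,1)}\le C\delta_0^2\exp(C_1t)\le C\delta_0\qquad\text{for }t\le t_*=\frac\ell{20C_1}.
\]
Hence $\|U^{\delta_0}(t_*)-U^0(t_*)\|\ge\delta_0(c\exp(\nu t_*)-C)$, whereas the initial distance is at most $\delta_0\sqrt\ell$. This is the asserted amplification, with $T=1/(20C_1)$.

It remains to bound the two solutions. The energy identity gives $\int_0^{t_*}\|v_x\|^2\le C\ell^3$. From $v_{tt}=(\sigma'(u)v_x)_x+v_{txx}$ we get $\frac d{dt}\|v_t\|^2\le C\|v_x\|^2$, so $\|v_t\|^2\le C\ell^3$. The stress $\Sigma=\sigma(u)+v_x$ has bounded mean and satisfies $\Sigma_x=v_t$, so $|\Sigma|\le C\ell^2$. Finally $u_t=v_x=\Sigma-u-\theta\sin u$ gives $|u|+|v_x|\le C\ell^2$. Undoing the scaling multiplies $v_x$ by $\ell$.
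\end{proof}

\begin{remark}[Bounded states]
In this example $|\mathfrak K|$ grows as $\ve\to0$. For other systems with a convex entropy, the exponential is necessary even on a fixed compact set. Consider $u_t+(w^2/2)_x=0$, $w_t+(uw)_x=0$ and its solution $(\sin kx,0)$, where $k\in2\pi\mathbb N$. Let $z_t+(z\sin kx)_x=0$ with $z(0)=1$. Then $(\sin kx,\delta z)$ has initial error $\delta$ and residual $O(\delta^2)$ as $\delta\to0$, while the method of characteristics gives $\|z(t)\|^2=\cosh kt$.
\end{remark}

\appendix

\section{Estimates for an arbitrary flux}

\begin{lemma}\label{lem:A}
In the setting of Section \ref{sec:scalar}, on a torus of any length, let $f,A,u,\hu$ be smooth. Suppose that $\ve=L=1$, $\Lambda\le1$ and $T\ge1$. Then, with $C$ depending only on $\max_KA$,
\[
\|e(t)\|\le CT^5\R+\tfrac14\|e_x(t)\|\qquad(0\le t\le T).
\]
\end{lemma}

\begin{proof}
If $\R=0$, then $e=0$ by \eqref{eq:en2}, so assume $\R>0$. Extend $f'$ and $A$ by constants outside $K$; both are then $1$-Lipschitz on $\mathbb R$. Write $r_2=g_x$ with $\|g\|=\|r_2\|_{-1}$, and put $\varrho=|r_1|+|g|$. Then $\|\varrho\|_{L^1L^2}\le\sqrt T\R$.

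Let $\omega_k$ be an even standard mollifier supported in $[-k,k]$. For $k\ge1$, the function $y=\omega_k*\hu$ satisfies $|y-\hu|\le k$ and $|y_x|\le1$. Convolve \eqref{eq:pert} with $\omega_k$, and use that $|f'(y(x))-f'(\hu(x'))|\le2k$ for $|x-x'|\le k$. This gives
\begin{equation}\label{eq:moll}
|y_t+f'(y)y_x|\le Ck+\frac Ck\int_{x-k}^{x+k}\varrho .
\end{equation}

\emph{Step 1: large values of the error.} We show that, for some $\mu=C_2T^2\ge1$,
\begin{equation}\label{eq:large}
\int(|e(t)|-\mu)_+^2\le CT^4\R^2 .
\end{equation}
Let $\vartheta(t)=1+\sqrt T\|\varrho(t)\|/\R$. Then $\int_0^T\vartheta\le2T$ and $\int_0^T\|\varrho\|^2/\vartheta\le\R^2$. For $k\ge1$ we build a barrier by sup-convolution:
\[
a(t)=3k+C_1k\int_0^t\vartheta,\qquad\xi(t)=\int_0^ta,\qquad z(t,x)=a(t)+\max_{|s|\le1}y(t,x+s\xi(t)).
\]
The maximum is Lipschitz in $(t,x)$. At a point of differentiability with $t>0$, its derivatives are those of $y(t,x+s\xi(t))$ for a fixed maximizer $s$, and $sy_x=|y_x|$ there. Since $|f'(y+a)-f'(y)|\le a$, we obtain
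\[
z_t+f'(z)z_x\ge a'+\big(y_t+f'(y)y_x\big)(t,x+s\xi)\quad\text{almost everywhere}.
\]

Put $\bar z=\omega_k*z$. Because $|z_x|\le1$, we have $|(A(\bar z)\bar z_x)_x|\le C$ and $|f(\bar z)_x-\omega_k*f(z)_x|\le2k$. Insert $\varrho\le k\vartheta+(\varrho-k\vartheta)_+$ in \eqref{eq:moll}, and choose $C_1$ so large that $a'$ dominates all terms bounded by $Ck\vartheta$. Then
\[
\bar z_t+f(\bar z)_x-(A(\bar z)\bar z_x)_x\ge-\frac Ck\int_{x-\xi-2k}^{x+\xi+2k}(\varrho-k\vartheta)_+ .
\]
Since $a+\xi\le CkT^2$, we have $\bar z\le\hu+\mu k$ for a suitable $C_2$. Also $\bar z(0)\ge\hu(0)+k$. The $L^1$ comparison principle for $u$ and $\bar z$ therefore gives
\[
\int(e(t)-\mu k)_+\le\int(e(0)-k)_++CT^2\int_0^T\!\!\int(\varrho-k\vartheta)_+ .
\]
Integrating over $k\in(1,\infty)$, we find $\mu^{-1}\int(e(t)-\mu)_+^2\le\|e(0)\|^2+CT^2\R^2$. The same argument applies to $-e$, which proves \eqref{eq:large}.

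\emph{Step 2: a truncated dual problem.} The error satisfies
\[
e_t+(be)_x=(De)_{xx}-r_1-g_x,\qquad b=\int_0^1f'(\hu+se)\,ds,\quad D=\int_0^1A(\hu+se)\,ds .
\]
Let $B=f'(\omega_1*\hu)$. Then $|B_x|\le1$ and $|b-B|\le1+|e|/2$. Take a smooth cutoff $0\le\chi\le1$ that equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$. Put $\beta=B+\chi(e/\mu)(b-B)$, so that
\[
|\beta-B|\le3\mu,\qquad|(b-\beta)e|\le4(|e|-\mu)_+^2 .
\]
Fix $t$. For bounded $\zeta$, let $\phi$ solve
\[
\phi_s+\beta\phi_x+D\phi_{xx}=0\quad(0<s<t),\qquad\phi(t)=\omega_{1/4}*\zeta .
\]
Then $\|\phi\|_\infty\le\|\zeta\|_\infty$, and Lemma \ref{lem:lap} gives $\|\phi_x(s)\|_1\le C\|\zeta\|_1$.

To bound $\phi_x$ pointwise we double the variables. On the strip $0\le x-x'\le1$, the difference $\phi(s,x)-\phi(s,x')$ is annihilated by
\[
\partial_s+\beta(s,x)\partial_x+\beta(s,x')\partial_{x'}+D(s,x)\partial_{xx}+D(s,x')\partial_{x'x'} .
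\]
Since $|\beta(s,x)-\beta(s,x')|\le7\mu$ and $D\ge1$, this operator is nonpositive on $C_3\|\zeta\|_\infty(1-\exp(-4\mu(x-x')))$. For a large numerical constant $C_3$, this function dominates the modulus of the difference at $s=t$ and on both edges of the strip. The maximum principle gives $\|\phi_x\|_\infty\le C\mu\|\zeta\|_\infty$. The Riesz-Thorin theorem then gives
\[
\|\phi_x(s)\|\le CT\|\zeta\| .
\]
Testing the dual equation with $\phi_{xx}$, and using $|B_x|\le1$, we obtain
\[
\int_0^t\|\phi_{xx}\|^2\le\|\phi_x(t)\|^2+C\mu^2\int_0^t\|\phi_x\|^2\le CT^7\|\zeta\|^2 .
\]
Hence $F:=\phi_s+B\phi_x=(B-\beta)\phi_x-D\phi_{xx}$ satisfies $\int_0^t\|F\|\le CT^4\|\zeta\|$.

\emph{Step 3: a virial identity.} Now take $\zeta=e(t)\mathbf 1_{\{|e(t)|\le2\mu\}}$. Then $|\phi|\le CT^2$ and $|\phi_x|\le CT^4$. Put $\Phi=\sup_s\|\phi(s)\|$ and $J=\int B_x\phi^2$. Integration by parts gives
\[
\frac d{ds}\|\phi\|^2=J+2\int F\phi,\qquad J'=-2\int(B_s+BB_x)\phi\phi_x+2\int B_xF\phi .
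\]
By \eqref{eq:moll} with $k=1$, we have $|B_s+BB_x|\le C+C\int_{x-1}^{x+1}\varrho$. Thus
\[
|J'|\le C(\Phi+T^2\|\varrho\|)\|\phi_x\|+2\Phi\|F\| .
\]
Since $|J(t)|\le\Phi\|\zeta\|$, it follows that $|J|\le CT^4(\Phi+\R)\|\zeta\|$. Integrating once more gives $\Phi^2\le CT^5(\Phi+\R)\|\zeta\|$, and therefore $\Phi\le C(T^5\|\zeta\|+\R)$.

\emph{Step 4: conclusion.} Duality, \eqref{eq:large} and the bounds on $\phi$ give
\[
\int e(t)\phi(t)=\int e(0)\phi(0)+\int_0^t\!\!\int\big((b-\beta)e\phi_x-r_1\phi+g\phi_x\big)\le CT^5\R\|\zeta\|+CT^9\R^2 .
\]
On the other hand, $\|\zeta\|^2=\int e(t)\zeta\le\int e(t)\phi(t)+\frac14\|e_x(t)\|\|\zeta\|$. Hence $\|\zeta\|\le CT^5\R+\frac14\|e_x(t)\|$. Finally, \eqref{eq:large} gives $\|e(t)-\zeta\|\le CT^2\R$.
\end{proof}

\section{Estimates for a genuinely nonlinear flux}

In this appendix $f$, $A$ and $\hu$ are smooth, $f''>0$ on $K$, $\ve>0$ and $\lambda=\Lambda+1/T$. Constants are as in Theorem \ref{thm:unif}(ii). In particular $L\le C\lambda$.

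\begin{lemma}\label{lem:B}
Let $0\le s<t\le T$, and let $w$ be a smooth $K$-valued solution of \eqref{eq:cd} on $[s,t]\times\T$. Put $\zeta=w(t)-\hu(t)$ and $E=\lambda\|\zeta\|^2+\ve\|\zeta_x\|^2$. Let $\phi$ solve
\[
\phi_\tau+f'(w)\phi_x+\ve A(w)\phi_{xx}=0,\qquad\phi(t)=\zeta .
\]
Then $\|\phi(s)\|^2\le CTE$. If in addition $|w_x(s)|\le L$, then $\ve\|\phi_x(s)\|^2\le CE$.
\end{lemma}

\begin{proof}
Shift time so that $s=0$. Let $\mathcal Lh=h_\tau+f'(w)h_x-\ve(A(w)h_x)_x$ and $p=A(w)w_x$. Direct differentiation gives
\[
\mathcal Lw=0,\qquad\mathcal Lp=-f''p^2/A,\qquad\mathcal L(f(w)-\ve p)=0,\qquad\mathcal L(w^2)=-2\ve Aw_x^2 .
\]
The second identity implies Oleinik's bound $p\le C/\tau$.

\emph{First estimate.} Let $\rho>0$ solve $\rho_\tau+(f'(w)\rho)_x=\ve(A(w)\rho)_{xx}$ with $\rho(0)=1$. Then $\frac d{d\tau}\int\rho\phi^2=2\ve\int\rho A\phi_x^2\ge0$, so
\[
\|\phi(0)\|^2\le\int\zeta^2\rho(t).
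\]
Moreover $\rho=1+Y_x$, where $\mathcal LY=\ve A'(w)w_x-f'(w)$ and $Y(0)=0$.

Fix $x$ and put $\bar w=w(t,x)$. Let $\langle h\rangle_\tau$ be the value at $(t,x)$ of the solution of $\mathcal LH=0$ with $H(\tau)=h(\tau)$. By the maximum principle, this is the integral of $h(\tau)$ against a probability measure. The identities above give $\langle w\rangle_\tau=\bar w$ and
\begin{gather*}
\tfrac12\min_Kf''\,\langle(w-\bar w)^2\rangle_\tau\le\langle f(w)\rangle_\tau-f(\bar w)=\ve\big(\langle p\rangle_\tau-p(t,x)\big)\le C\ve\big(\tau^{-1}+|w_x(t,x)|\big),\\
2\ve\int_0^t\langle w_x^2\rangle_\tau\,d\tau\le\langle(w-\bar w)^2\rangle_0\le|K|^2 .
\end{gather*}
By Duhamel's formula,
\[
Z(x):=Y(t,x)+tf'(\bar w)=\int_0^t\big\langle\ve A'(w)w_x+f'(\bar w)-f'(w)\big\rangle_\tau\,d\tau .
\]
The Cauchy-Schwarz inequality now yields $Z^2\le C\ve t\,(1+t|w_x(t)|)$. Since $\rho(t)=1-tf''(w)w_x+Z_x$, we obtain, at time $t$,
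\[
\int\zeta^2\rho=\int\zeta^2(1-tf''w_x)-2\int Z\zeta\zeta_x\le C\int\zeta^2(1+t|w_x|)+\ve t\|\zeta_x\|^2 .
\]
Oleinik's bound gives $|w_x|\le C/t-w_x$. Also $\int\zeta^2w_x=\int\zeta^2\hu_x$, because $\int\zeta^2\zeta_x=0$. The right-hand side is therefore at most $C(1+Lt)\|\zeta\|^2+\ve t\|\zeta_x\|^2\le CTE$.

\emph{Second estimate.} Let $\tau_0=c_0/\lambda$, with $c_0>0$ small. The Riccati equation for $p$ shows that $|w_x|\le CL$ for $\tau\le\min(t,\tau_0)$. For these times, $X=\|\phi_x\|^2$ satisfies
\[
-X'+2\ve\|\phi_{xx}\|^2\le C\lambda X .
\]
If $t\le\tau_0$, this gives $X(0)\le C\|\zeta_x\|^2$, as required.

Suppose that $t>\tau_0$. We may assume $X(0)>0$, and then $X>0$ on $[0,\tau_0]$. By Lemma \ref{lem:lap}, $\int|\phi\phi_x|\le Q:=\|\zeta\|\|\zeta_x\|$. Divide $\T$ into $m$ equal cells. The squared increment of $\phi$ across a cell is at most $4\int|\phi\phi_x|$, taken over that cell. Poincar\'e's inequality for $\phi_x$ on each cell then gives
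\[
X\le4mQ+m^{-2}\|\phi_{xx}\|^2 .
\]
Since $X\le\|\phi_{xx}\|^2$, we can choose an integer $m$ between $2\|\phi_{xx}\|/\sqrt X$ and $3\|\phi_{xx}\|/\sqrt X$. This yields $X^{3/2}\le16Q\|\phi_{xx}\|$. Consequently
\[
-(X^{-2})'\ge c\ve Q^{-2}-C\lambda X^{-2}\quad\text{on }[0,\tau_0].
\]
Integrating backwards from $\tau_0$ gives $X(0)^{-2}\ge c\ve/(\lambda Q^2)$. Hence $\ve X(0)\le C\sqrt{\ve\lambda}\,\|\zeta\|\|\zeta_x\|\le CE$.
\end{proof}

\end{document}
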